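\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\enint}{\mathcal{I}}
\newcommand{\indint}{\mathcal{J}}
\newcommand{\mfc}{m_{\mathrm{fc}}}
\newcommand{\Gfc}{G_{\mathrm{fc}}}
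\newcommand{\Orth}{\mathrm{O}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Normality of noisy eigenvectors\\ from local rotation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marcinek and Yau that the bulk eigenvectors of a deterministic symmetric matrix plus weak Gaussian noise are asymptotically jointly normal. The proof works at a fixed time and uses no eigenvector dynamics. We show that rotating a block of consecutive eigenvectors barely changes their law in total variation. The relative entropy of such a rotation is explicit. Its positivity makes the conditional energies of the eigenvectors monotone in the index, and this reduces the estimate to block averages, which the local law computes. The random matrix inputs are the free convolution bounds, rigidity and isotropic local law from which the original proof also starts. The hypotheses are unchanged, and the exponent in the error is explicit and independent of the degree of the moment.
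\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the eigenvectors $u_1,\dots,u_N$ of $H+\sqrt t\,Z$, where $H$ is a deterministic real symmetric matrix, $Z$ belongs to the Gaussian orthogonal ensemble (GOE), and $t$ may be as small as $N^{-1+\fc}$. One assumes that, in some energy window, $H$ has a bounded and nonvanishing density of states on scales somewhat below $t$, and that its Green's function is not large in the directions to be tested. Marcinek and Yau \cite{MY} proved that any fixed number of projections $\sqrt N\ip{u_i,v}$ from this window are then asymptotically jointly Gaussian, with distinct eigenvectors independent. Combined with comparison arguments, their theorem gives the joint law of eigenvector entries for generalized Wigner matrices, sparse graphs and L\'evy matrices. Our purpose is to prove it simply.

For the GOE itself the eigenvector matrix is Haar distributed, and the statement is Borel's classical lemma; see \cite{DF,Jiang}. Wigner matrices were first treated under moment matching conditions \cite{KY,TV}. Bourgade and Yau \cite{BY} removed these conditions with the eigenvector moment flow, which was extended to deterministic initial data in \cite{BHY,Ben}. That flow obeys a maximum principle, and it handles several eigenvectors in one direction or one eigenvector in several directions. The general case requires the colored flow of \cite{MY}, which has no maximum principle. Its analysis in \cite{MY} combines finite speed of propagation, an $L^2$ decay estimate proved by induction on the degree, and Poincar\'e, Nash and ultracontractive inequalities on a space of particle configurations.

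Other routes have appeared recently. Benigni and Lopatto \cite{BL} dispense with the moment flow for generalized Wigner matrices. They replace the long range part of the eigenvector dynamics by an Ornstein--Uhlenbeck generator and control the difference by Duhamel's formula. Their method also reaches the spectral edge and gives nearly optimal rates for smooth entries, neither of which we attempt. Ghosal and Remy \cite[Theorem 18.1]{GR} prove a joint Gaussian law for complex Gaussian noise by localizing the eigenvector flow. Osman \cite{Osman} studies Gaussian divisible Wigner matrices at a fixed time, through partial diagonalization and supersymmetric integrals. That argument is carried out for $t\gg N^{-1/3}$ and for unlabelled eigenvalues.

We start instead from a picture that is familiar in physics: a small perturbation mixes eigenvectors of nearby energies, so their law should be invariant under rotations among them \cite{Deutsch,FK}. The same picture serves as motivation in the introduction of \cite{MY}. We prove it in total variation (Theorem \ref{thm:rot}). Normality then follows from Borel's lemma, applied inside a block of $K$ consecutive eigenvectors, where $K$ is a small power of $Nt$.

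The invariance rests on three observations. First, given the eigenvalues $\lambda$, the eigenvector matrix has Haar density proportional to $\exp(\frac N{2t}\sum_j\lambda_j\ip{u_j,Hu_j})$. The relative entropy of a rotation is therefore linear in the \emph{conditional energies}
\[
\xi_j=\EE\big[\ip{u_j,Hu_j}\,\big|\,\lambda\big].
\]
For a block of $K$ eigenvectors it is at most about $K^2/t$ times the oscillation of $\xi_j$ over the block. Bounding this oscillation looks like a question about individual eigenvectors, which a local law cannot answer.

Second, exchanging $u_j$ and $u_k$ has relative entropy $\frac N{2t}(\lambda_j-\lambda_k)(\xi_j-\xi_k)$. Relative entropy is nonnegative, so $\xi_j$ is nondecreasing in $j$. Its oscillation over the block is thus bounded by the difference of its \emph{averages} over two longer blocks, one on each side.

Third, the local law does compute such averages. The two of them agree up to $t$ times a negative power of $Nt$, which is what we need.

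The conditional density above is the integrand of the Harish-Chandra--Itzykson--Zuber integral, whose unitary version Johansson used for eigenvalue universality \cite{Joh}. We never evaluate this integral. The monotonicity of $\xi_j$ is a form of its Schur convexity, which is known; see \cite{Sra} for the unitary case. To our knowledge, the use of this monotonicity to prove local rotation invariance is new.

\subsection{Outline of the paper}

Section \ref{sec:model} states the assumptions and results. Section \ref{sec:fc} quotes the estimates of \cite{LY,BHY} and derives from them the block averages of squared projections. Section \ref{sec:entropy} contains the entropy argument, and Section \ref{sec:proof} deduces normality. No result of \cite{MY} is used. We do not revisit the comparison arguments by which \cite{MY} passes to specific ensembles.

\section{Model and main theorem}\label{sec:model}

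\subsection{Model}

Let $H$ be a deterministic real symmetric $N\times N$ matrix with eigenvalues $h_\alpha$ and orthonormal eigenvectors $q_\alpha$. Put $G(z)=(H-z)^{-1}$ and $m_N(z)=N^{-1}\Tr G(z)$. We are given a constant $\fa$, an energy $E_0$, scales $N^{-1}\le\eta_*\le r$, and a set $S$ of unit vectors in $\RR^N$. Let
\[
\dom=\{E+\ii\eta:\ |E-E_0|\le r,\ \eta_*\le\eta\le1\}.
\]
The two hypotheses are those of \cite{MY}.

\begin{assumption}\label{ass:eval}
We have $\|H\|\le N^{\fa}$, and $\fa^{-1}\le\Im m_N(z)\le\fa$ for all $z\in\dom$.
\end{assumption}

\begin{assumption}\label{ass:evec}
For each $\fb>0$ and all large $N$, we have $|\ip{v,\Im G(z)w}|\le N^{\fb}$ for all $v,w\in S$ and $z\in\dom$.
\end{assumption}

Throughout, we fix constants $\fc>0$ and $0<\kappa<1$, a positive integer $n$, and a time $t=t(N)$ with
\begin{equation}\label{eq:time}
N^{\fc}\eta_*<t<N^{-\fc}r .
\end{equation}
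In particular $Nt>N^{\fc}$. Since $\int\Im m_N(E+\ii)\,dE=\pi$, Assumption \ref{ass:eval} forces $r\le\pi\fa/2$, so $t$ is polynomially small.

Let $Z$ be a GOE matrix, with $\EE Z_{jk}^2=(1+\delta_{jk})/N$, and write
\[
H_t=H+\sqrt t\,Z=U\Lambda U^\top,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_N),\qquad G_t(z)=(H_t-z)^{-1}.
\]
Here $\lambda_1<\dots<\lambda_N$ almost surely, and $U=(u_1,\dots,u_N)\in\Orth(N)$. As in \cite{MY}, the signs of the $u_j$ are chosen independently and uniformly.

\subsection{Preliminary notation}

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\fa,\fc,\kappa,n$, and $N$ is always large. We write $X\ll Y$ if $X\le N^{-c}Y$ for some fixed $c>0$. An event has \emph{overwhelming probability} if, for every $D$, its complement has probability at most $N^{-D}$ for large $N$. We write $X\precsim Y$ if, for every $\eps>0$, $|X|\le N^{\eps}Y$ with overwhelming probability. All estimates are uniform in the deterministic indices and vectors involved. A \emph{block} is a set $I$ of consecutive indices in $[N]=\{1,\dots,N\}$, and for a sequence $(x_j)$ we put $\Delta_Ix=x_{\max I}-x_{\min I}$.

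The free convolution of the spectral measure of $H$ with the semicircle law of variance $t$ has Stieltjes transform $\mfc$, determined by
\begin{equation}\label{eq:fc}
\mfc(z)=m_N(\omega(z)),\qquad \omega(z)=z+t\,\mfc(z).
\end{equation}
It extends continuously to the real axis \cite{Biane}. Put $\Gfc(z)=G(\omega(z))$. The classical location $\gamma_i$ is the $(i-\frac12)/N$ quantile of the density $\pi^{-1}\Im\mfc(E)$. Let
\[
\enint^\kappa=\{E:|E-E_0|\le(1-\kappa)r\},\qquad \indint^\kappa=\{i\in[N]:\gamma_i\in\enint^\kappa\}.
\]
For $i\in\indint^\kappa$, the limiting covariance of $\sqrt N u_i$ is the positive definite matrix
\begin{equation}\label{eq:R}
R_i=\frac{\Im\Gfc(\gamma_i)}{\Im\mfc(\gamma_i)}=\sum_{\alpha=1}^N\frac{t}{|h_\alpha-\omega(\gamma_i)|^2}\,q_\alpha q_\alpha^\top .
\end{equation}
The second form follows from $\Im\omega(\gamma_i)=t\Im\mfc(\gamma_i)$.

\subsection{Statement of main results}

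The first theorem is \cite[Theorem 2.5]{MY}, with an explicit rate.

\begin{theorem}[Joint normality]\label{thm:main}
Suppose Assumptions \ref{ass:eval} and \ref{ass:evec} and \eqref{eq:time} hold. Let $\zeta_i\sim\mathcal N(0,R_i)$, $i\in\indint^\kappa$, be independent Gaussian vectors. For every $\eps>0$ and all large $N$,
\[
\sup_{\substack{i_1,\dots,i_n\in\indint^\kappa\\ v_1,\dots,v_n\in S}}
\bigg|\,\EE\prod_{a=1}^n\sqrt N\ip{u_{i_a},v_a}-\EE\prod_{a=1}^n\ip{\zeta_{i_a},v_a}\bigg|\le N^{\eps}(Nt)^{-1/50}.
\]
In particular, the left side is less than $N^{-\fd}$ for any fixed $\fd<\fc/50$.
\end{theorem}

The indices need not be distinct, and there is no condition on their separation. We deduce the theorem from the following statement, which makes no assumption on the eigenvectors of $H$.

\begin{theorem}[Local rotation invariance]\label{thm:rot}
Suppose Assumption \ref{ass:eval} and \eqref{eq:time} hold. Take at most $n$ disjoint blocks of size $K$, each of which meets $\indint^\kappa$. Let $O\in\Orth(N)$ preserve the coordinate subspace $\RR^I$ for each of these blocks $I$, and fix every basis vector $e_j$ with $j$ outside them. For every $\eps>0$ and all large $N$, uniformly in $K$, the blocks and $O$,
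\[
\dtv\big((\lambda,U),(\lambda,UO)\big)\le N^{\eps}K(Nt)^{-1/10}.
\]
The same bound holds if $O$ is random and independent of $(\lambda,U)$.
\end{theorem}

\section{Free convolution and block averages}\label{sec:fc}

In this section and the next, only Assumption \ref{ass:eval} and \eqref{eq:time} are in force. The following proposition collects the random matrix estimates that we import.

\begin{proposition}[\cite{LY,BHY}]\label{prop:input}
Fix $0<\eps<\fc/2$ and write $z=E+\ii\eta$.
\begin{enumerate}[(i)]
\item For $E\in\enint^{\kappa/2}$ and $0\le\eta\le t$,
\[
C^{-1}\le\Im\mfc(z)\le C,\qquad |\mfc(z)|\le\frac1N\sum_\alpha\frac1{|h_\alpha-\omega(z)|}\le C\log N .
\]
\item With overwhelming probability, $|\lambda_j-\gamma_j|\le N^{\eps-1}$ for all $j\in\indint^{\kappa/2}$.
\item For each deterministic $v\in\RR^N$, with overwhelming probability,
\[
\big|\ip{v,G_t(z)v}-\ip{v,\Gfc(z)v}\big|\le\frac{N^{\eps/2}}{\sqrt{N\eta}}\,\Im\ip{v,\Gfc(z)v}
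\]
for all $E\in\enint^{\kappa/2}$ and $N^{\eps-1}\le\eta\le t$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Proposition 2.2]{BHY}. Part (ii) is \cite[Theorem 3.5]{LY}; see also \cite[Theorem 2.3]{BHY}. Part (iii) is \cite[Theorem 2.1]{BHY}. The numbering is that of the arXiv versions. It matters below that the error in (iii) is relative, and that $v$ is not required to lie in $S$.

\begin{remark}
The conventions of \cite{BHY} differ from ours in harmless ways. They require $\eta_*\gg N^{-1}$, which we arrange by replacing $\eta_*$ with $N^{\fc/2}\eta_*$. They require $r\le1$, which we arrange by covering the window with boundedly many shorter ones. Their quantiles are taken at $i/N$, which moves $\gamma_i$ by $O(1/N)$. As usual, (iii) passes from a fixed $z$ to all $z$ by a union bound over a polynomially fine grid.
\end{remark}

By (i), the density of the free convolution is of order one on $\enint^{\kappa/2}$. Since $t\ll r$, it follows that for $i\in\indint^\kappa$ and integers $j,k\in[i-Nt,i+Nt]$,
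\begin{equation}\label{eq:spacing}
j,k\in\indint^{\kappa/2}\qquad\text{and}\qquad|\gamma_j-\gamma_k|\asymp|j-k|/N .
\end{equation}
We next check that $\Im\Gfc$ is nearly constant on scales below $t$. The derivative bound in the proof is known from \cite[Section 7]{LY}; we include the short argument.

\begin{lemma}\label{lem:smooth}
Let $i\in\indint^\kappa$, $\Im z\ge0$ and $|z-\gamma_i|\le t$. Then $\omega(z)\in\dom$, and for every $v\in\RR^N$,
\[
\Im\ip{v,\Gfc(z)v}=\big(1+O(|z-\gamma_i|/t)\big)\Im\ip{v,\Gfc(\gamma_i)v}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(z)=x+\ii y$ and $A=2\fa^2$. Proposition \ref{prop:input}(i) gives $y\asymp t$ and $|x-\gamma_i|\le Ct\log N$, so $x+\ii y$ and $x+\ii Ay$ lie in $\dom$. By continuity we may now assume $\Im z>0$.

Let $\mu=N^{-1}\sum_\alpha\delta_{h_\alpha}$. The imaginary part of \eqref{eq:fc} gives $t\int|s-\omega|^{-2}\mu(ds)\le1$. Therefore
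\begin{align*}
\Re\big(1-tm_N'(\omega)\big)&\ge t\int\Big(\frac1{|s-\omega|^2}-\Re\frac1{(s-\omega)^2}\Big)\mu(ds)=2t\int\frac{y^2}{|s-\omega|^4}\,\mu(ds)\\
&\ge\frac{2t}{A^2}\int\Big(\frac1{|s-x-\ii y|^2}-\frac1{|s-x-\ii Ay|^2}\Big)\mu(ds)\\
&\ge\frac{2t}{A^2}\Big(\frac1{\fa y}-\frac{\fa}{Ay}\Big)\ge c,
\end{align*}
where the last line uses Assumption \ref{ass:eval}. Differentiating $\omega-tm_N(\omega)=z$ now gives $|\omega'(z)|\le C$.

For real $s$, the function $\log\Im(s-\omega)^{-1}=\log y-2\log|s-\omega|$ has gradient at most $3/y\le C/t$ in $\omega$. So it changes by $O(|z-\gamma_i|/t)$ as the spectral parameter moves along the segment from $\gamma_i$ to $z$. Exponentiate, set $s=h_\alpha$, and sum with weights $\ip{v,q_\alpha}^2$.
\end{proof}

The rest of the paper uses the local law only through the next lemma.

\begin{lemma}[Block averages]\label{lem:block}
Let $i\in\indint^\kappa$ and $1\ll\ell\le(Nt)^{4/5}$, and let $I\subset[i-2\ell,i+2\ell]$ be a block of size $\ell$. For every deterministic $v\in\RR^N$,
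\begin{align}
\frac N\ell\sum_{j\in I}\ip{u_j,v}^2-\ip{v,R_iv}&\precsim\ell^{-1/4}\ip{v,R_iv},\label{eq:block}\\
N\ip{u_i,v}^2&\precsim\ip{v,R_iv}.\label{eq:deloc}
\end{align}
\end{lemma}

\begin{proof}
Fix $\eps>0$ so small that $N^\eps\le\ell^{1/8}$. We work on the events in Proposition \ref{prop:input}(ii) and (iii), the latter for $v$ and for all the $q_\alpha$. Put
\[
\nu=\sum_j\ip{u_j,v}^2\delta_{\lambda_j},\qquad\phi(z)=\Im\ip{v,G_t(z)v},\qquad B_v=\Im\ip{v,\Gfc(\gamma_i)v}.
\]
By (ii), (iii) and Lemma \ref{lem:smooth},
\[
\ip{u_i,v}^2\le N^{\eps-1}\phi(\lambda_i+\ii N^{\eps-1})\le CN^{\eps-1}B_v ,
\]
which proves \eqref{eq:deloc}.

Let $J=[\lambda_{\min I},\lambda_{\max I}]$. By (ii) and \eqref{eq:spacing}, $|J|\asymp\ell/N$ and $J$ lies within $C\ell/N$ of $\gamma_i$. Set $\eta=\sqrt\ell/N$ and $\eta'=\sqrt{\eta|J|}$, so that $\eta'\asymp\ell^{-1/4}|J|$. Since $\ell/(Nt)\le\ell^{-1/4}$, part (iii) and Lemma \ref{lem:smooth} give
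\begin{equation}\label{eq:phi}
\phi(x+\ii y)=\big(1+O(N^\eps\ell^{-1/4})\big)B_v\qquad\text{for }x\in J,\ y\in\{\eta,\eta'\}.
\end{equation}
If $d$ is the distance from $s\in\RR$ to the nearer endpoint of $J$, then
\[
\bigg|\mathbf 1_J(s)-\frac1\pi\int_J\frac{\eta\,dx}{(s-x)^2+\eta^2}\bigg|\le\min\Big(1,\frac{\eta|J|}{d^2}\Big)\le\frac{2\eta'^2}{d^2+\eta'^2}.
\]
Indeed, the left side is at most $\eta|J|/(\pi d^2)$ for $s\notin J$. For $s\in J$ it is at most $2\eta/(\pi d)$, and $2d\le|J|$. Integrating against $\nu$ gives
\[
\bigg|\nu(J)-\frac1\pi\int_J\phi(x+\ii\eta)\,dx\bigg|\le2\eta'\sum_{x\in\partial J}\phi(x+\ii\eta').
\]
Together with \eqref{eq:phi}, this shows
\begin{equation}\label{eq:mass}
\sum_{j\in I}\ip{u_j,v}^2=\nu(J)=\big(1+O(N^\eps\ell^{-1/4})\big)\frac{|J|}\pi B_v .
\end{equation}
Summing \eqref{eq:mass} over the basis $v=q_\alpha$ yields
\[
\ell=\big(1+O(N^\eps\ell^{-1/4})\big)\frac{|J|}{\pi}N\Im\mfc(\gamma_i).
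\]
Dividing \eqref{eq:mass} by this identity proves \eqref{eq:block}.
\end{proof}

\section{Entropy method}\label{sec:entropy}

\subsection{The entropy of a rotation}

The density of $H_t$ at a symmetric matrix $M$ is proportional to
\[
\exp\Big(-\frac N{4t}\Tr(M-H)^2\Big)\ \propto\ \exp\Big(-\frac N{4t}\Tr M^2+\frac N{2t}\Tr MH\Big).
\]
In the coordinates $M=U\Lambda U^\top$, Lebesgue measure is the product of a measure in $\lambda$ and Haar measure in $U$; see \cite[Section 2.5]{AGZ}. Hence, given $\lambda$, the matrix $U$ has density
\begin{equation}\label{eq:density}
p_\lambda(U)=\frac1{\mathcal Z_\lambda}\exp\Big(\frac N{2t}\Tr\big(\Lambda\,U^\top HU\big)\Big)
\end{equation}
with respect to Haar measure on $\Orth(N)$. For fixed $O\in\Orth(N)$, the matrix $UO$ has conditional density $U\mapsto p_\lambda(UO^\top)$. Define the conditional energies and the relative entropy by
\[
\xi_j=\EE\big[\ip{u_j,Hu_j}\,\big|\,\lambda\big],\qquad D_\lambda(O)=\EE\Big[\log\frac{p_\lambda(U)}{p_\lambda(UO^\top)}\,\Big|\,\lambda\Big].
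\]
Jensen's inequality gives $D_\lambda(O)\ge0$.

\begin{lemma}\label{lem:entropy}
For every $O\in\Orth(N)$,
\begin{equation}\label{eq:entropy}
D_\lambda(O)=\frac N{2t}\sum_{j,k}O_{kj}^2(\lambda_j-\lambda_k)\,\xi_j .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:density}, the logarithm equals $\frac N{2t}\Tr[(\Lambda-O^\top\Lambda O)\,U^\top HU]$. The density $p_\lambda$ is unchanged when a column of $U$ changes sign, so $\EE[U^\top HU\,|\,\lambda]=\diag(\xi_1,\dots,\xi_N)$. Finally, $(\Lambda-O^\top\Lambda O)_{jj}=\sum_kO_{kj}^2(\lambda_j-\lambda_k)$.
\end{proof}

\begin{corollary}[Monotonicity]\label{cor:mono}
We have $\xi_1\le\xi_2\le\dots\le\xi_N$.
\end{corollary}

\begin{proof}
If $O$ exchanges $e_j$ and $e_k$ and fixes the other basis vectors, then \eqref{eq:entropy} reads $0\le D_\lambda(O)=\frac N{2t}(\lambda_j-\lambda_k)(\xi_j-\xi_k)$.
\end{proof}

\subsection{Oscillation of the conditional energies}

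Put $L=\lfloor(Nt)^{4/5}\rfloor$.

\begin{lemma}\label{lem:osc}
Let $I$ be a block of size at most $L$ which contains an index $i\in\indint^\kappa$. For every $\eps>0$ and all large $N$,
\[
\EE\,\Delta_I\xi\le N^\eps\,t\,(Nt)^{-1/5}.
\]
\end{lemma}

\begin{proof}
Let $I_-$ and $I_+$ be the blocks of size $L$ immediately to the left and right of $I$. They exist by \eqref{eq:spacing}, and they lie in $[i-2L,i+2L]$. Let $x=\Re\omega(\gamma_i)$ and
\[
Y_\pm=\frac1L\sum_{j\in I_\pm}\ip{u_j,(H-x)u_j}=\frac1N\sum_\alpha(h_\alpha-x)\cdot\frac NL\sum_{j\in I_\pm}\ip{u_j,q_\alpha}^2 .
\]
By Corollary \ref{cor:mono},
\begin{equation}\label{eq:sandwich}
\Delta_I\xi\le\frac1L\sum_{j\in I_+}\xi_j-\frac1L\sum_{j\in I_-}\xi_j=\EE[Y_+-Y_-\,|\,\lambda].
\end{equation}
Apply \eqref{eq:block} to $I_\pm$ and to each $v=q_\alpha$. The main term does not depend on the sign $\pm$, so it cancels in the difference. By \eqref{eq:R} and Proposition \ref{prop:input}(i), what remains is
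\begin{align*}
Y_+-Y_-&\precsim\frac{L^{-1/4}}N\sum_\alpha\frac{t\,|h_\alpha-x|}{|h_\alpha-\omega(\gamma_i)|^2}\\
&\le\frac{tL^{-1/4}}N\sum_\alpha\frac1{|h_\alpha-\omega(\gamma_i)|}\le CtL^{-1/4}\log N .
\end{align*}
Since always $|Y_+-Y_-|\le2N^{\fa}$, the exceptional event is negligible. Take expectations in \eqref{eq:sandwich}.
\end{proof}

\subsection{Local rotation invariance}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
We may assume $K\le L$, since otherwise the bound exceeds one. The case of random $O$ follows by averaging, so let $O$ be deterministic.

Only pairs $j,k$ in a common block $I$ contribute to \eqref{eq:entropy}. The matrix $(O_{kj}^2)_{j,k\in I}$ is doubly stochastic. Its entries therefore sum to $K$, and $\sum_{j,k\in I}O_{kj}^2(\lambda_j-\lambda_k)=0$. By the latter identity we may replace $\xi_j$ by $\xi_j-\xi_{\min I}$, which lies in $[0,\Delta_I\xi]$. This gives
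\[
D_\lambda(O)\le\frac{NK}{2t}\sum_I\Delta_I\lambda\cdot\Delta_I\xi .
\]
Let $\Omega$ be the event in Proposition \ref{prop:input}(ii). It depends only on $\lambda$, and on it $\Delta_I\lambda\le CKN^{\eps-1}$ by \eqref{eq:spacing}. As $\Delta_I\xi\ge0$, Lemma \ref{lem:osc} yields
\[
\EE\big[\mathbf 1_\Omega D_\lambda(O)\big]\le CN^{2\eps}K^2(Nt)^{-1/5}.
\]
Apply Pinsker's inequality conditionally on $\lambda$, and then Jensen's inequality:
\[
\dtv\big((\lambda,U),(\lambda,UO)\big)\le\PP(\Omega^c)+\Big(\tfrac12\EE\big[\mathbf 1_\Omega D_\lambda(O)\big]\Big)^{1/2}\le CN^{\eps}K(Nt)^{-1/10}.
\]
Since $\eps$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Proof of joint normality}\label{sec:proof}

We need Borel's lemma in the following standard form. Here $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

\begin{lemma}\label{lem:borel}
Let $m\le K$. The first $m$ columns $o_1,\dots,o_m$ of a Haar matrix in $\Orth(K)$ can be coupled with independent standard Gaussian vectors $g_1,\dots,g_m\in\RR^K$ so that, for all $y\in\RR^K$, $j\le m$ and $p\ge2$,
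\[
\|\ip{y,\sqrt K\,o_j}\|_p\le C_p|y|,\qquad\|\ip{y,\sqrt K\,o_j-g_j}\|_p\le C_{m,p}K^{-1/2}|y| .
\]
\end{lemma}

\begin{proof}
For a standard Gaussian vector $g$, the direction $g/|g|$ is uniform and independent of $|g|$. Hence $\|\ip{y,o_j}\|_p=\|\ip{y,g}\|_p/\||g|\|_p\le C_p|y|/\sqrt K$.

Write the $K\times m$ matrix $\Gamma=(g_1,\dots,g_m)$ as $QT$ with $T=(\Gamma^\top\Gamma)^{1/2}$. The columns of $Q$ are orthonormal and their law is rotation invariant, so we may take them to be $o_1,\dots,o_m$. Then
\[
\Gamma^\top y-\sqrt K\,Q^\top y=(K^{-1/2}T-1)\sqrt K\,Q^\top y,\qquad\|K^{-1/2}T-1\|\le\|K^{-1}\Gamma^\top\Gamma-1\|.
\]
Each entry of $K^{-1}\Gamma^\top\Gamma-1$ is an average of $K$ independent copies of a centered variable with all moments finite. It is thus $O(K^{-1/2})$ in $L^{2p}$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
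Let $K=\lfloor(Nt)^{2/25}\rfloor$, so that
\begin{equation}\label{eq:K}
K(Nt)^{-1/10}\asymp K^{-1/4}\asymp(Nt)^{-1/50}.
\end{equation}
Partition the integers into consecutive intervals of $K$ elements, and let $I(a)$ be the one containing $i_a$. These are blocks by \eqref{eq:spacing}, and any two of them are equal or disjoint. Let $O$ be independent of $(\lambda,U)$, act by independent Haar matrices on the distinct blocks, and fix the remaining coordinates. Define
\[
X(U)=\prod_{a=1}^n\sqrt N\ip{u_{i_a},v_a},\qquad y_a=\sqrt{N/K}\,\big(\ip{u_k,v_a}\big)_{k\in I(a)}\in\RR^{I(a)} .
\]
Then $X(UO)=\prod_a\ip{y_a,\sqrt K\,Oe_{i_a}}$.

\emph{Step 1: covariances.} Since $\omega(\gamma_i)\in\dom$ by Lemma \ref{lem:smooth}, Assumption \ref{ass:evec} and Proposition \ref{prop:input}(i) give $\ip{v,R_iv}\precsim1$ for $v\in S$ and $i\in\indint^\kappa$. The same holds for $v=v_a\pm v_b$, because $R_i$ is positive. Apply \eqref{eq:block} with $\ell=K$ to these vectors and polarize. We obtain
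\begin{equation}\label{eq:cov}
|y_a|\precsim1,\qquad\ip{y_a,y_b}-\ip{v_a,R_{i_a}v_b}\precsim K^{-1/4}\quad\text{whenever }i_a=i_b .
\end{equation}

\emph{Step 2: rotation.} We have $X(U)\precsim1$ by \eqref{eq:deloc}. We also have $X(UO)\precsim1$, by \eqref{eq:cov}, the first bound of Lemma \ref{lem:borel} and Markov's inequality. Both variables are always at most $N^{n/2}$ in absolute value. Truncating them at $N^\eps$ and applying Theorem \ref{thm:rot} gives
\begin{equation}\label{eq:compare}
|\EE X(U)-\EE X(UO)|\le CN^{2\eps}K(Nt)^{-1/10}.
\end{equation}

\emph{Step 3: Gaussian replacement.} Apply Lemma \ref{lem:borel} in each block, independently of $U$. This couples the columns $Oe_i$, for the distinct $i\in\{i_1,\dots,i_n\}$, with independent standard Gaussian vectors $g_i$ on the corresponding blocks. Replacing one factor at a time and using H\"older's inequality,
\[
\EE[X(UO)\,|\,U]=\EE\Big[\prod_{a=1}^n\ip{y_a,g_{i_a}}\,\Big|\,U\Big]+O\Big(K^{-1/2}\prod_{a=1}^n|y_a|\Big).
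\]
By Wick's formula, the main term equals
\[
\sum_\sigma\prod_{\{a,b\}\in\sigma}\mathbf 1_{i_a=i_b}\ip{y_a,y_b},
\]
where $\sigma$ runs over the perfect matchings of $[n]$. The same sum with $\ip{v_a,R_{i_a}v_b}$ in place of $\ip{y_a,y_b}$ is Wick's formula for $\EE\prod_a\ip{\zeta_{i_a},v_a}$. Now use \eqref{eq:cov}, and the deterministic bound $|y_a|\le\sqrt N$ on the exceptional event, to get
\[
\Big|\EE X(UO)-\EE\prod_{a=1}^n\ip{\zeta_{i_a},v_a}\Big|\le N^\eps K^{-1/4}.
\]
With \eqref{eq:K} and \eqref{eq:compare}, this proves the stated bound, since $\eps>0$ is arbitrary. The last assertion of the theorem follows from $Nt>N^{\fc}$.
\end{proof}

\end{document}
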